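\documentclass[british,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amssymb,mathtools,amsthm,enumitem}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\hd}{\dim_{\mathrm H}}
\newcommand{\ubd}{\overline{\dim}_{\mathrm B}}
\newcommand{\lbd}{\underline{\dim}_{\mathrm B}}
\newcommand{\ud}[1]{\overline{\dim}^{#1}}
\newcommand{\ld}[1]{\underline{\dim}^{#1}}

\begin{document}

\title{Recovering the interpolation by counting covering sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Banaji's theorem that the $\Phi$-intermediate dimensions interpolate fully between the Hausdorff and box dimensions of any compact subset of a uniformly perfect metric space. The interpolating functions are given by one formula, which involves the least number of sets in a $\delta$-cover whose Hausdorff sum is at most~$1$. The lower bounds then follow by counting, and a single argument treats the upper and lower dimensions over the whole parameter range, including the endpoints.
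\end{abstract}

\tableofcontents

\section{Introduction}

Hausdorff dimension is computed from covers by sets of arbitrary small sizes, and box dimension from covers by sets of one size. The \emph{intermediate dimensions} of Falconer, Fraser and Kempton~\cite{FFK} lie between the two, and use covers with diameters in $[\delta^{1/\theta},\delta]$; see~\cite{FalconerSurvey} for a survey. They need not approach the Hausdorff dimension as $\theta\to0$, even for compact subsets of the line. To close this gap, Banaji~\cite{Banaji} replaced $\delta^{1/\theta}$ by a general function $\Phi(\delta)$. The main theorem of that paper, \cite[Theorem~6.1]{Banaji}, says that for a compact set the resulting \emph{$\Phi$-intermediate dimensions} attain every value from the Hausdorff dimension to the box dimension, along one ordered family of functions.

This theory is also presented in the thesis~\cite{BanajiThesis}. Feng~\cite{Feng} and Daw and Attia~\cite{DawAttia} have studied it using capacities, building on work of Burrell, Falconer and Fraser~\cite{BFF}. Banaji, Rutar and Troscheit~\cite{BRT} proved an analogous interpolation theorem between the upper box and Assouad dimensions. Our purpose is to give a simpler proof of \cite[Theorem~6.1]{Banaji}, for which Banaji's argument is the only earlier one known to us.

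\subsection{Summary and discussion of the proof}

Section~\ref{s:prelim} contains the definitions. In Section~\ref{s:recover} we state the result as Theorem~\ref{t:main} and prove it directly from them, without any doubling or finite-dimensionality assumption.

In~\cite{Banaji}, the number $\Phi_s(\delta)$ is the supremum of those $x\leq\delta/(-\log\delta)$ for which the set has a cover with $x\leq|U_i|\leq\delta$ and $\sum_i|U_i|^s\leq1$. The upper and lower dimensions are bounded from below by two arguments by contradiction, each of which modifies a cover so as to exceed this supremum. The Hausdorff endpoint is reached by a further diagonal construction, and the comparisons with box dimension come from \cite[Propositions~3.1 and~3.4]{Banaji}.

We minimise the \emph{number} of covering sets instead. If $M$ is the least number of sets in a $\delta$-cover with $\sum_i|U_i|^u\leq1$, then $r=M^{-1/u}$ is the right lower scale for dimension~$u$. Indeed, any $M$ sets of diameter at least $r$ already contribute $1$ to the sum, while enlarging at most $M$ sets to size about $r$ adds only a constant. The lower bound therefore requires no modification of covers, and the upper bound requires just one. Taking $u=s+\delta$ makes the diagonal construction unnecessary.

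Several ingredients are retained from~\cite{Banaji}: defining $\Phi_s$ through covers with sum at most~$1$, obtaining finite covers from compactness, the cut-off $\delta/(-\log\delta)$, and enlarging small sets by uniform perfectness. The formulation by covering sums follows~\cite{BFF,DawAttia}. Our contribution is the choice~\eqref{e:phi} and the counting argument that goes with it.

\section{Preliminaries and definitions of dimensions}\label{s:prelim}

We write $|U|$ for the diameter of $U$ and $B(x,R)$ for an open ball. Throughout, $X$ is a metric space with more than one point which is \emph{uniformly perfect}: there is a constant $c\in(0,1)$ such that $B(x,R)\setminus B(x,cR)\neq\varnothing$ whenever $x\in X$ and $0<R<|X|$. In particular,
\begin{equation}\label{e:ball}
r\leq|B(x,r/c)|\leq 2r/c\qquad\text{if }0<r/c<|X|.
\end{equation}

Let $F\subseteq X$ be non-empty and totally bounded. A \emph{$\delta$-cover} of $F$ is a finite cover of $F$ by non-empty subsets of $X$ of diameter at most $\delta$. Let $N_\delta$ be the least number of sets in such a cover. The \emph{upper} and \emph{lower box dimensions} are
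\[
\ubd F\coloneqq\limsup_{\delta\to0^+}\frac{\log N_\delta}{-\log\delta},\qquad
\lbd F\coloneqq\liminf_{\delta\to0^+}\frac{\log N_\delta}{-\log\delta}.
\]
(Counting balls of radius $\delta/2$ centred in $F$, as in~\cite{Banaji}, gives a number between $N_\delta$ and $N_{\delta/3}$, and hence the same dimensions.) The \emph{Hausdorff dimension} $\hd F$ is the infimum of those $t>0$ for which $F$ has finite or countable covers with $\sum_i|U_i|^t$ arbitrarily small. We set $\inf\varnothing=\infty$, and allow all dimensions to be infinite.

\begin{defn}
A monotonic function $\Phi\colon(0,\Delta)\to\mathbb R$ is called \emph{admissible} when $0<\Phi(\delta)\leq\delta$ throughout its domain and $\lim_{\delta\to0^+}\Phi(\delta)/\delta=0$.
\end{defn}

\begin{defn}\label{d:dim}
For admissible $\Phi$ and $t\in[0,\infty)$, put
\[
S^t_\Phi(\delta)\coloneqq\inf\Bigl\{\,\sum_i|U_i|^t:\{U_i\}\text{ is a $\delta$-cover of $F$ with }|U_i|\geq\Phi(\delta)\text{ for all }i\,\Bigr\}.
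\]
The \emph{upper} and \emph{lower $\Phi$-intermediate dimensions} of $F$ are
\begin{align*}
\ud{\Phi}F&\coloneqq\inf\bigl\{\,t\geq0:\limsup_{\delta\to0^+}S^t_\Phi(\delta)=0\,\bigr\},\\
\ld{\Phi}F&\coloneqq\inf\bigl\{\,t\geq0:\liminf_{\delta\to0^+}S^t_\Phi(\delta)=0\,\bigr\}.
\end{align*}
\end{defn}

This is the definition in~\cite{Banaji} with the quantifiers written as limits. Allowing infinite covers would change nothing, since the condition $|U_i|\geq\Phi(\delta)$ makes their sums infinite. As in~\cite{Banaji}, the notation $\Phi\preceq\Psi$ means that $\ud{\Phi}E\leq\ud{\Psi}E$ and $\ld{\Phi}E\leq\ld{\Psi}E$ for every non-empty, totally bounded set $E$ of finite Assouad dimension in every space $X$ as above. We will obtain these inequalities with no condition on the Assouad dimension.

\section{Recovering the interpolation}\label{s:recover}

\begin{thm}[{Banaji~\cite[Theorem~6.1]{Banaji}}]\label{t:main}
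Let $F\subseteq X$ be non-empty and compact. There are admissible functions $\Phi_s$, indexed by $s\in[\hd F,\ubd F]$, such that whenever $\hd F\leq s\leq s'\leq\ubd F$,
\begin{enumerate}[label=(\roman*)]
\item $\ud{\Phi_s}F=s$;
\item $\ld{\Phi_s}F=\min\{s,\lbd F\}$;
\item $\Phi_s\leq\Phi_{s'}$ pointwise, and $\Phi_s\preceq\Phi_{s'}$.
\end{enumerate}
\end{thm}

After defining the functions in~\eqref{e:phi}, we bound their covering sums at a fixed scale. Parts (i) and (ii) both follow from these bounds by letting the scale tend to~$0$.

\begin{proof}
Let $\Delta\coloneqq\min\{|X|,e^{-2/c}\}<1$. For $\delta\in(0,\Delta)$ put $\psi(\delta)\coloneqq\delta/(-\log\delta)$, so that $\psi$ is increasing and $2\psi(\delta)/c\leq\delta$. For real $u>\hd F$, define
\[
M(u,\delta)\coloneqq\min\Bigl\{\,n:F\text{ has a $\delta$-cover }U_1,\dotsc,U_n\text{ with }\sum_{i=1}^n|U_i|^u\leq1\,\Bigr\}.
\]
Such covers exist. Take a countable cover with $\sum_i|U_i|^u<\delta^u$, replace its members by open neighbourhoods small enough to preserve this strict inequality, and pass to a finite subcover by compactness. The inequality forces each diameter to be less than $\delta$. Now set
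\begin{equation}\label{e:phi}
\Phi_s(\delta)\coloneqq\min\bigl\{\psi(\delta),\,M(s+\delta,\delta)^{-1/(s+\delta)}\bigr\},
\end{equation}
with the convention that $\Phi_s\coloneqq\psi$ if $s=\infty$.

A cover which qualifies for $M(u,\delta)$ still qualifies if $u$ or $\delta$ is increased, because its diameters are less than $1$. Since $M\geq1$, it follows that $M(u,\delta)^{-1/u}$ is non-decreasing in both variables. Hence $\Phi_s(\delta)$ is non-decreasing in both $s$ and $\delta$. As $0<\Phi_s\leq\psi$, each $\Phi_s$ is admissible. Part~(iii) also follows, since for any set, a cover allowed for $\Phi_{s'}$ in Definition~\ref{d:dim} is allowed for $\Phi_s$.

Fix $s$ and $\delta$, and write $r\coloneqq\Phi_s(\delta)$. When $s<\infty$, also write $u\coloneqq s+\delta$ and $M\coloneqq M(u,\delta)$.

\medskip
\noindent\textbf{Lower bound.}
Consider a $\delta$-cover $U_1,\dotsc,U_n$ of $F$ with all $|U_i|\geq r$. If $r=\psi(\delta)$, then $\sum_i|U_i|^t\geq N_\delta\psi(\delta)^t$ for all $t\geq0$. Otherwise $r=M^{-1/u}$, and then $\sum_i|U_i|^u\geq1$: for $n<M$ this holds by the minimality of $M$, and for $n\geq M$ it holds because $Mr^u=1$. Lowering the exponent only increases the sum, so in either case
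\begin{equation}\label{e:lower}
S^t_{\Phi_s}(\delta)\geq\min\{1,N_\delta\psi(\delta)^t\}\qquad\text{for }0\leq t<s.
\end{equation}

\medskip
\noindent\textbf{Upper bound.}
Given any $\delta$-cover of $F$, replace each member $U$ with $|U|<r$ by a ball $B(x,r/c)\supseteq U$, where $x\in U$. By~\eqref{e:ball}, these balls have diameters between $r$ and $2r/c\leq\delta$, so the new cover is allowed for $\Phi_s$. Starting from a cover with $N_\delta$ members gives
\begin{equation}\label{e:upperbox}
S^t_{\Phi_s}(\delta)\leq N_\delta\delta^t\qquad\text{for }t\geq0.
\end{equation}
If $s<\infty$, starting from a cover which attains $M$ gives a cover whose sum with exponent $u$ is at most $1+M(2r/c)^u\leq1+(2/c)^u$. Therefore
\begin{equation}\label{e:uppers}
S^t_{\Phi_s}(\delta)\leq\bigl(1+(2/c)^t\bigr)\delta^{t-s-\delta}\qquad\text{for }t\geq s+\delta.
\end{equation}

\medskip
\noindent\textbf{Conclusion.}
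Fix $t\geq0$ and let $\delta\to0^+$. If $t>\min\{s,\ubd F\}$, then $S^t_{\Phi_s}(\delta)\to0$ by~\eqref{e:upperbox} or~\eqref{e:uppers}. If $t>\min\{s,\lbd F\}$, the same holds along a sequence of scales. In the other direction, $\log\psi(\delta)/\log\delta\to1$, so~\eqref{e:lower} gives $S^t_{\Phi_s}(\delta)\geq1$ along a sequence of scales if $t<\min\{s,\ubd F\}$, and at all small scales if $t<\min\{s,\lbd F\}$. Thus
\[
\ud{\Phi_s}F=\min\{s,\ubd F\}=s\qquad\text{and}\qquad\ld{\Phi_s}F=\min\{s,\lbd F\}.\qedhere
\]
\end{proof}

Beyond total boundedness, compactness was needed only to make $M(u,\delta)$ finite. It cannot be dropped: as noted in \cite[Example~3.3]{Banaji}, the set $\mathbb Q\cap[0,1]$ has Hausdorff dimension $0$, while all its $\Phi$-intermediate dimensions equal~$1$.

\end{document}
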